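\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[left=3.2cm,right=3.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ov}{\overline}
\newcommand{\crys}{\mathrm{crys}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cl}{cl}

\begin{document}
\title{Galois descent for higher Brauer groups in arbitrary characteristic}
\author{Claude}
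\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the cokernel of $Br^m(X)\to Br^m(\ov X)^{G_k}$. For $X$ smooth and proper over a field containing $\ov\F_p$, we prove that its prime-to-$p$ part is finite, without the standard conjectures assumed by Diaz \cite{Di}. The same assertion for all smooth varieties over finitely generated fields is proved in characteristic $0$, and is shown to be equivalent to the semisimplicity of Frobenius in characteristic $p$. Finally, for every $p$ and every $m\ge2$ the $p$-primary part can have infinite exponent, in contrast with the classical Brauer group.
\end{abstract}

\vspace{5mm}

\noindent Let $X$ be a smooth variety over a field $k$ of exponential characteristic $p$, and let $\ov X$ be its base change to a separable closure of $k$. The higher Brauer groups of $X$ are the \'etale motivic cohomology groups $Br^m(X)=H^{2m+1}_L(X,\Z(m))$; the first of them is the usual Brauer group. The failure of Galois descent is measured by
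\[ Q^m(X):=\coker\{Br^m(X)\to Br^m(\ov X)^{G_k}\}. \]
Suppose that $X$ is projective. Colliot-Th\'el\`ene and Skorobogatov \cite{CTS} proved that $Q^1(X)$ is finite in characteristic $0$. In characteristic $p$, it is the direct sum of a finite group and a $p$-group of finite exponent (\cite{CTS2} Theorem 5.4.12, \cite{Y} Theorem 1.3). For general $m$, Diaz \cite{Di} proved that $Q^m(X)[\frac1p]$ is finite when $k$ is finitely generated and either $k$ has characteristic $0$ or $X$ satisfies the standard conjectures $B$, $C$ and $D$.

One would like the theorem for $m=1$ to hold for every $m$, with no hypothesis. We will see that the prime-to-$p$ half of this statement is equivalent to a classical conjecture, and that the $p$-primary half is false. We begin with the positive results. In characteristic $p$, a {\em specialization} of a proper $X$ means a closed fiber of a smooth proper morphism $\cX\to S$, where $S$ is a smooth connected $\F_p$-scheme whose function field is contained in $k$, and $X=\cX\times_S k$.

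\begin{Thm}\label{proper} Let $X$ be a smooth proper variety over any field $k$, and let $m\ge0$. Assume one of the following:
\begin{enumerate}[label=(\alph*)]
\item $k$ has characteristic $0$;
\item $k$ contains $\ov\F_p$;
\item $X$ has a specialization $X_s$ such that, for all $\ell\ne p$, no root of unity is a multiple root of the minimal polynomial of Frobenius on $H^{2m}(\ov{X_s},\Q_\ell(m))$;
\item for all $\ell\neq p$, numerically trivial cycles of codimension $m$ on $\ov X$ have class zero in $H^{2m}(\ov X,\Q_\ell(m))$.
\end{enumerate}
Then $Q^m(X_K)[\frac1p]$ is finite for every field extension $K/k$, and its order is bounded independently of $K$.
\end{Thm}

\noindent Cases (a) and (d) contain the theorem of \cite{Di} and are proved along similar lines. Cases (b) and (c) assume nothing about algebraic cycles. For example, (c) holds for all $m$ as soon as one specialization of $X$ is a product of curves, Abelian varieties and K3 surfaces (for the last, see \cite{D3}).

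Write $SS(p)$ for the conjecture of Grothendieck and Serre that Frobenius acts semisimply on $H^*(\ov Y,\Q_\ell)$ for all $\ell\ne p$ and all smooth projective varieties $Y$ over finite fields of characteristic $p$. Our second result removes properness; for $m=1$, compare \cite{CTS} \S6 and \cite{Qi} \S2.2.

\begin{Thm}\label{open} Let $X$ be any smooth variety over a finitely generated field $k$. If $k$ has characteristic $0$, then $Q^m(X)$ is finite for all $m$. If $k$ has characteristic $p$ and $SS(p)$ holds, then $Q^m(X)[\frac1p]$ is finite for all $m$.
\end{Thm}

\noindent The semisimplicity hypothesis is also necessary.

\begin{Thm}\label{converse} For a smooth projective variety $Y$ of dimension $d$ over a finite field, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item Frobenius acts semisimply on $H^*(\ov Y,\Q_\ell)$ for all $\ell\ne p$;
\item $Q^m(Y^n)[\frac1p]$ is finite for all $m$ and $n$;
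\item $Q^d(Y\times Y)[\frac1p]$ is finite.
\end{enumerate}
Consequently, the conclusion of Diaz's theorem holds for all smooth projective varieties over all finitely generated fields of characteristic $p$ if and only if $SS(p)$ holds.
\end{Thm}

\noindent Our last result shows that one must invert $p$, even to obtain finite exponent.

\begin{Thm}\label{counter} For every prime $p$ there is a product $X$ of three smooth projective curves over $\F_p(u)$ with the following property. If $k$ is a finitely generated separable extension of $\F_p(u)$ which is not algebraic, then $Q^2(X_k)$ contains a direct sum of infinitely many copies of $\Q_p/\Z_p$. So does $Q^m(X_k\times\mathbb P^{m-2})$ for every $m\ge2$.
\end{Thm}

\noindent These varieties satisfy the conjectures $B$, $C$ and $D$, and every finitely generated field of transcendence degree at least $2$ over $\F_p$ occurs as $k$. Two questions remain. We do not know whether the $p$-primary part has finite exponent over global function fields, and we do not prove $SS(p)$. (The latter would follow from the strong form of the Tate conjecture claimed in the preprint \cite{Su}. We have not been able to confirm that argument, and we make no use of it.)

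The plan is the following. For Theorems \ref{proper} and \ref{open} we keep the two steps of \cite{Di}: degeneration of the Hochschild--Serre spectral sequence up to finite exponent, and an equivariant splitting of the cycle class map. In characteristic $p$, the standard conjectures are replaced in both steps by the results of Cadoret, Hui and Tamagawa \cite{CHT} on geometric monodromy. Theorem \ref{converse} comes from viewing the nilpotent part of Frobenius as an algebraic class. For Theorem \ref{counter}, we construct a $1$-cycle whose $p$-adic class survives over the separable closure but has trivial cup product with certain Artin--Schreier--Witt characters. Each such character yields invariant Brauer classes, and a rigidity property of cycles on $X$ prevents them from descending.

\subsection*{Notation}
Varieties are separated, of finite type and geometrically connected. We write $\ov k$ for a {\em separable} closure of $k$ and $G_k=Gal(\ov k/k)$. Cohomology is \'etale unless indicated otherwise. The letter $\ell$ denotes a prime different from $p$, and $\Lambda=\bigoplus_\ell\Q_\ell/\Z_\ell$. ``Almost all'' means all but finitely many.

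\section{Preliminary results}

\subsection{Uniform splittings}
Let $X$ be smooth and proper, fix $i$ and $n$, and put $V_\ell=H^i(\ov X,\Q_\ell(n))$ and $T_\ell=H^i(\ov X,\Z_\ell(n))/tors$. By a theorem of Gabber, $H^*(\ov X,\Z_\ell)$ is torsion-free for almost all $\ell$ (\cite{G}; see \cite{CHT} Fact 3.1 for the proper case). Hence
\begin{equation}\label{index} \textstyle\bigoplus_\ell V_\ell/T_\ell\ \text{ is a subgroup of finite index in }\ H^i(\ov X,\Lambda(n)). \end{equation}
Over a finite field, the characteristic polynomial of Frobenius on $V_\ell$ lies in $\Q[x]$, is independent of $\ell$, and has roots of weight $i-2n$ (\cite{D2} 3.3.9).

\begin{Def} Let $\Pi$ be a group acting on all the $T_\ell$. A family of $\Pi$-stable subspaces $W_\ell\subset V_\ell$ is {\em uniformly split} if each $W_\ell$ is the image of a $\Pi$-equivariant projector $e_\ell$ of $V_\ell$, with $e_\ell T_\ell\subset T_\ell$ for almost all $\ell$.
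\end{Def}

\noindent In the next two lemmas, $X$ is the generic fiber of a smooth proper morphism $\cX\to S$, and $\Pi=\pi_1(S)$.

\begin{Lem}\label{geom} If $S$ is a smooth variety over $\ov\F_p$, then every family of $\Pi$-stable subspaces $W_\ell\subset V_\ell$ is uniformly split.
\end{Lem}
\begin{proof} Each $V_\ell$ is a semisimple $\Pi$-module (\cite{D2} 3.4.13), so we may ignore finitely many $\ell$. By \cite{CHT} Theorems 1.1 and 1.3, for almost all $\ell$ the $\Pi$-module $T_\ell/\ell$ is semisimple and the map $\End_\Pi(T_\ell)\to\End_\Pi(T_\ell/\ell)$ is surjective. For such $\ell$, let $M=W_\ell\cap T_\ell$ and choose an equivariant projector of $T_\ell/\ell$ onto $M/\ell$. It lifts to an idempotent $e$ of the finite $\Z_\ell$-algebra $\End_\Pi(T_\ell)$. The map $M\oplus\ker e\to T_\ell$ is bijective modulo $\ell$, hence bijective.
\end{proof}

\begin{Lem}\label{arith} Let $S$ be a smooth variety over $\F_q$, let $F\in\Pi$ be the Frobenius at a point of $S(\F_q)$, and let $W_\ell\subset V_\ell$ be $\Pi$-stable subspaces. If $\ker(F-1)^2=\ker(F-1)$ on $\Hom(V_\ell,W_\ell)$ for all $\ell$, then $(W_\ell)$ is uniformly split.
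\end{Lem}
\begin{proof} Up to a scalar, the characteristic polynomial of $F$ on $\End(V_\ell)$ is $(x-1)^aP(x)$, where $P=\sum c_jx^j\in\Q[x]$ is independent of $\ell$ and $P(1)=1$. By hypothesis, $(F-1)P(F)$ kills the subspace $\Hom(V_\ell,W_\ell)$. Let $e_\ell$ be the projectors given by Lemma \ref{geom} for the normal subgroup $\pi_1(\ov S)$, and set
\[ e'_\ell=\sum_j c_jF^je_\ell F^{-j}. \]
This map has image in $W_\ell$, is the identity on $W_\ell$, and preserves $T_\ell$ for almost all $\ell$. It commutes with $\pi_1(\ov S)$ and with $F$, which together generate a dense subgroup of $\Pi$.
\end{proof}

\begin{Lem}\label{hodge} Suppose that $X$ is projective and $\ov k\subset\CC$. Let $W\subset H^{2m}(X(\CC),\Q(m))$ be a sub-Hodge structure such that every $W\otimes\Q_\ell$ is $G_k$-stable. Then $(W\otimes\Q_\ell)$ is uniformly split.
\end{Lem}
\begin{proof} An ample class on $X$ defines a polarization of $H^{2m}(X(\CC),\Q(m))$, namely a signed sum of cup product forms on the pieces of the Lefschetz decomposition. Its $\ell$-adic extensions are $G_k$-invariant, and it is non-degenerate on every sub-Hodge structure. The orthogonal projector onto $W$ is therefore $G_k$-equivariant for all $\ell$. Being defined over $\Q$, it preserves almost all $T_\ell$.
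\end{proof}

\subsection{Hard Lefschetz and degeneration}
In \cite{Di}, the characteristic $p$ case of the next lemma is derived from the Lefschetz standard conjecture. It is in fact known unconditionally (it goes back to \cite{G}), and we include a short proof.

\begin{Lem}\label{lef} Let $X$ be smooth and projective of dimension $d$, with ample class $h$. For all $j\geq 0$ and all $n$, the map $h^j:H^{d-j}(\ov X,\Lambda(n))\to H^{d+j}(\ov X,\Lambda(n+j))$ has finite kernel and cokernel.
\end{Lem}
\begin{proof} By (\ref{index}), Poincar\'e duality and the hard Lefschetz theorem (\cite{D2} 4.1.1), it suffices to show that the form $\int xyh^j$ on $H^{d-j}(\ov X,\Z_\ell)$ is perfect for almost all $\ell$. In characteristic $0$ this follows by comparison with singular cohomology. In characteristic $p$ we specialize to $k=\ov\F_p$ and use induction on $d$. The cases $d\le1$ and $j=0$ are clear.

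After replacing $h$ by a multiple, choose a Lefschetz pencil with smooth member $Y$ and monodromy group $\Pi$. Discard the primes at which $X$ or $Y$ has torsion in its cohomology. For $j\ge2$, the claim follows from weak Lefschetz and the induction hypothesis for $Y$. For $j=1$, weak Lefschetz modulo $\ell$ shows that $H^{d-1}(X,\Z_\ell)$ is a saturated submodule of $T=H^{d-1}(Y,\Z_\ell)$. Rationally it is the space of invariants (\cite{D2} \S4.3), so it equals $T^\Pi$. By Lemma \ref{geom}, $T=T^\Pi\oplus T'$ as $\Pi$-modules for almost all $\ell$. Since $T'\otimes\Q_\ell$ is semisimple and has no invariants, $T'$ is orthogonal to $T^\Pi$. The cup product is perfect on $T$, hence on $T^\Pi$.
\end{proof}

\begin{Rem}\label{transfer} We will use the following transfer argument several times. Let $k'/k$ be finite and let $f:Y\to X_{k'}$ be an alteration of degree $e$ between smooth varieties. Let $x\in H^i(\ov X,\Lambda(n))^{G_k}$. If $Nf^*x$ lifts to $y\in H^i(Y,\Lambda(n))$, then the corestriction of $f_*y$ lifts $Ne[k':k]_{\rm sep}\,x$. For an extension $K/k$ the same applies to a compositum $Kk'$, whose degree over $K$ divides $[k':k]!$. Thus bounds for $Y$ which are uniform over extensions of $k'$ give bounds for $X$ which are uniform over extensions of $k$.
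\end{Rem}

\begin{Prop}\label{degen} Let $X$ be smooth and proper over $k$. Given $i$ and $n$, there is an integer $N>0$ which kills the cokernel of $H^i(X_K,\Lambda(n))\to H^i(\ov X,\Lambda(n))^{G_K}$ for every extension $K/k$.
\end{Prop}
\begin{proof} By \cite{dJ} Theorem 4.1 and Remark \ref{transfer}, we may take $X$ projective. It is enough to find a common $N$ for any given sequence of extensions $K_1,K_2,\dots$. Consider the product of their Hochschild--Serre spectral sequences,
\[ E_2^{a,b}=\prod_\nu H^a(K_\nu,H^b(\ov X,\Lambda)) \]
(twists omitted), in the category of Abelian groups modulo groups of finite exponent. A map of Galois modules with finite kernel and cokernel has an inverse up to a non-zero integer. So Lemma \ref{lef} shows that $h^j:E_2^{a,d-j}\to E_2^{a,d+j}$ is an isomorphism in this category.

We now follow Deligne \cite{D1}. Suppose that $E_r=E_2$ with $r\geq2$. The primitive part of $E_r^{a,d-j}$ is killed by $h^{j+1}$, which commutes with $d_r$ and is injective on $E_r^{a+r,d-j-r+1}$. Thus $d_r$ vanishes on primitive parts, and hence everywhere by the Lefschetz decomposition. It follows that $E_2^{0,i}/E_\infty^{0,i}$, which is the product of the cokernels in question, has finite exponent.
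\end{proof}

\section{Higher Brauer groups}

\subsection{\'Etale motivic cohomology}
Let $X$ be a smooth variety. Motivic and \'etale motivic cohomology agree with rational coefficients (\cite{K} Th\'eor\`eme 2.6). In particular, $Br^m(X)$ and the cokernel of $CH^m(X)\to H^{2m}_L(X,\Z(m))$ are torsion, and the coefficient sequence gives an exact sequence
\begin{equation}\label{basic} CH^m(X)\otimes\Q/\Z\to H^{2m}_L(X,\Q/\Z(m))\to Br^m(X)\to0. \end{equation}
By the theorems of Geisser and Levine \cite{GL1,GL2}, on the \'etale site one has $\Z/\ell^n(m)\cong\mu_{\ell^n}^{\otimes m}$ and, in characteristic $p$, $\Z/p^n(m)\cong W_n\Omega^m_{\log}[-m]$. We drop the subscript $L$ for torsion coefficients.

Put $H=H^{2m}(\ov X,\Lambda(m))$ and let $D\subset H$ be the image of $CH^m(\ov X)\otimes\Lambda$. By (\ref{basic}),
\begin{equation}\label{Qprime} Q^m(X)[\tfrac1p]=\coker\{H^{2m}(X,\Lambda(m))\to(H/D)^{G_k}\}. \end{equation}
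We record three consequences.
\begin{enumerate}[label=(\roman*)]
\item Each $H[\ell]$ is finite. If $Q^m(X)[\frac1p]$ is killed by $N$, its order is therefore at most $\prod_\ell|H[\ell]|^{v_\ell(N)}$.
\item The groups $H$ and $D$ do not change when $k$ is extended. For $D$, note that purely inseparable extensions do not affect $CH^m[\frac1p]$. Moreover, given algebraically closed fields $\Omega_0\subset\Omega$, spreading out shows that every cycle over $\Omega$ is algebraically equivalent to one defined over $\Omega_0$.
\item Pull-back and push-forward along an alteration preserve $D$. Hence Remark \ref{transfer} applies equally to the exponent of $Q^m(X)[\frac1p]$.
\end{enumerate}

In characteristic $p$, define $D_p\subset H_p=H^{2m}(\ov X,\Q_p/\Z_p(m))$ in the same way. The $p$-cohomological dimension of $G_k$ is at most $1$, so $H^{2m}(X,\Q_p/\Z_p(m))$ surjects onto $H_p^{G_k}$. This gives
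\begin{equation}\label{Qp} Q^m(X)[p^\infty]\cong\ker\{H^1(k,D_p)\to H^1(k,H_p)\}. \end{equation}

\subsection{A descent criterion}
Now let $X$ be proper and $V_\ell=H^{2m}(\ov X,\Q_\ell(m))$. For subspaces $W_\ell\subset V_\ell$, write $D_W$ for the image of $\bigoplus W_\ell$ in $H$. If $A_\ell\subset V_\ell$ is the $\Q_\ell$-span of the cycle classes, then $D=D_A$. The group $G_k$ acts on each $A_\ell$ through a finite quotient, because $A_\ell$ is spanned by finitely many cycles.

\begin{Prop}\label{crit} If $(W_\ell)$ is uniformly split for $G_k$, then there is an integer $N>0$ which kills the cokernel of $H^{2m}(X_K,\Lambda(m))\to(H/D_W)^{G_K}$ for every extension $K/k$.
\end{Prop}
\begin{proof} Choose $a>0$ with $ae_\ell T_\ell\subset T_\ell$ for all $\ell$, and let $b$ be the index in (\ref{index}). Multiplication by $b$, followed by $\bigoplus ae_\ell$, is an equivariant map $r:H\to D_W$ which restricts to $ab$ on $D_W$. So $ab-r$ induces an equivariant map $H/D_W\to H$ whose composite with the projection is $ab$. Thus $ab$ kills the cokernel of $H^{G_K}\to(H/D_W)^{G_K}$, and Proposition \ref{degen} finishes the proof.
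\end{proof}

\section{A product of three curves}
In this section $p$ is a prime, $k_0=\F_p(u)$, and differential forms are taken over $\F_p$. We write $\cl_n$ for the cycle class with coefficients in $\Z/p^n(m)$. For a cycle $y$ and $\theta\in\Q_p/\Z_p$, we write $y\otimes\theta$ for the resulting class with coefficients in $\Q_p/\Z_p(m)$.

\subsection{The construction}
For elliptic curves $E_0$ and $E_1$, let $\iota_0=(-1,1)$ and $\iota_1=(1,-1)$ act on $E_0\times E_1$. The curve $C$ below is the generic member of a pencil on the Kummer surface.

\begin{Lem}\label{pencil} There are elliptic curves $E_0$ and $E_1$ over $\F_p$, with $E_0$ supersingular of trace $0$ and $E_1$ ordinary, and a rational function $u$ on $E_0\times E_1$ fixed by $\iota_0$ and $\iota_1$, such that:
\begin{enumerate}[label=(\alph*)]
\item the fixed field of $\iota_0\iota_1$ in $\F_p(E_0\times E_1)$ is the function field of a smooth projective curve $C$ over $k_0$;
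\item the involution $\iota_2$ of $C$ induced by $\iota_0$ has quotient $\mathbb P^1$;
\item the Jacobian of $C$ is geometrically isogenous to a power of an elliptic curve whose $j$-invariant is transcendental over $\F_p$.
\end{enumerate}
\end{Lem}
\begin{proof} For $p$ odd, take curves of traces $0$ and $2$ (\cite{W} Theorem 4.1). Each has an even number of points, hence an equation $y_i^2=x_if_i(x_i)$ with $f_i$ quadratic. With $u=x_1/x_0$ and $w=y_0y_1/x_0$, we obtain the genus $1$ curve
\[ C:\ w^2=uf_0(x_0)f_1(ux_0). \]
If $a,a'$ and $b,b'$ are the roots of $f_0$ and $f_1$, the cross-ratio of the branch points is $\frac{(au-b)(a'u-b')}{(au-b')(a'u-b)}$. This has a zero at $u=b/a$, so it is not constant.

For $p=2$, take $E_0:y_0^2+y_0=x_0^3$ and $E_1:y_1^2+y_1=x_1+1/x_1$. With $u=x_1+x_0^3$ and $w=y_0+y_1$, we obtain the genus $2$ curve
\[ C:\ w^2+w=u+1/(x_0^3+u). \]
Geometrically this is $w^2+w=c/(\xi^3+1)$, where $c=1/u=\gamma^2+\gamma$. For $\zeta$ a primitive cube root of unity, the maps $\rho(\xi,w)=(\zeta\xi,w)$ and $\tau(\xi,w)=(1/\xi,w+\gamma)$ generate a symmetric group $S_3$, and $C/\rho$ is rational. So $\Q[S_3]$ acts on the Jacobian through $M_2(\Q)$, and the Jacobian is isogenous to $(C/\tau)^2$. Put $r=1/(\xi+1)$. In the invariants $v=r^2+r+1$ and $w'=w+\gamma r$, the curve $C/\tau$ is $w'^2+w'=\gamma^2v+c/v+\gamma$. Its $j$-invariant is $(\gamma^2c)^{-2}$.

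In both cases $C/\iota_2$ is the $x_0$-line.
\end{proof}

\noindent From now on we set
\[ X=E_0\times E_1\times C,\qquad \epsilon=(1-\iota_0^*)(1-\iota_1^*)(1-\iota_2^*), \]
where each involution acts on its own factor; thus $\epsilon^2=8\epsilon$. Let $z\in CH^2(X)$ be the class of the closure of the tautological point $\Spec\F_p(E_0\times E_1)\to X$. Fix a dense open $B\subset\Spec\F_p[u,u^{-1}]$ over which $(C,\iota_2)$ extends to a smooth projective family of ordinary curves with involution. This gives a model $\cX\to B$ of $X$, to which we extend $z$.

\begin{Lem}\label{nonzero} If $k/k_0$ is separable, the map $\Q_p/\Z_p\to H^4(X_{\ov k},\Q_p/\Z_p(2))$ sending $\theta$ to $\epsilon z\otimes\theta$ has finite kernel.
\end{Lem}
\begin{proof} Let $L$ be a separable closure of $\ov k(C)$. It is a separable extension of $\F_p(E_0\times E_1)$; let $(P_0,P_1)$ be the corresponding $L$-point of $E_0\times E_1$. The fiber of $z$ over the tautological point of $C(L)$ is $[(P_0,P_1)]+[(-P_0,-P_1)]$. Hence the fiber of $\epsilon z$ is
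\[ 4\,([P_0]-[-P_0])\times([P_1]-[-P_1])=16\,\delta_0\times\delta_1,\qquad \delta_i=[P_i]-[0]. \]
It suffices to show that $\cl_n(\delta_0\times\delta_1)$ has order $p^n$ for every $n$, since then $(\delta_0\times\delta_1)\otimes p^{-1}\ne0$.

We use the push-forward maps of \cite{Gr} Chapter II, in logarithmic Hodge--Witt cohomology and in Hodge cohomology. For $\pi:E_i\times Z\to Z$ and a section $P$, the projection formula gives $\pi_*(\cl(P)\cup x)=P^*x$. (Here $Z$ is smooth over a perfect field; the schemes below are handled by spreading out.) Let $\omega_{1,n}$ generate
\[ H^0(\ov{E_1},W_n\Omega^1_{\log})=Pic(\ov{E_1})[p^n]\cong\Z/p^n. \]
Its reduction $\omega_1$ is a non-zero regular $1$-form. Multiplying $\cl_n(\delta_0\times\delta_1)$ by $\omega_{1,n}$ and pushing forward along $E_1$, we get, up to sign,
\[ x_n=\cl_n(\delta_0)\cup P_1^*\omega_{1,n}\in H^1(E_{0,L},W_n\Omega^2_{\log}). \]
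Let $x_1\in H^1(E_{0,L},\Omega^2_{\log})$ be the reduction of $x_n$, and let $\omega_0$ be a non-zero regular $1$-form on $E_0$. In Hodge cohomology, the push-forward of $x_1\cup\omega_0$ is $\pm P_0^*\omega_0\wedge P_1^*\omega_1\in\Omega^2_L$. This is non-zero because $L$ is separable over $\F_p(E_0\times E_1)$. So $x_1\ne0$.

Now $p^{n-1}x_n$ is the image of $x_1$ in the cohomology sequence of
\[ 0\to\Omega^2_{\log}\to W_n\Omega^2_{\log}\to W_{n-1}\Omega^2_{\log}\to0. \]
The zero section splits off the cohomology of $\Spec L$, which vanishes in positive degrees. So it is enough to show that a global section of $W_{n-1}\Omega^2_{\log}$ on $E_{0,L}$ vanishes if its pull-back along the zero section does. By d\'evissage we need only treat $\Omega^2_{\log}$. Such a section has the form $\omega_0\wedge\beta$ with $\beta\in\Omega^1_L$, and $d\beta=0$ because logarithmic forms are closed. Since $E_0$ is supersingular, the Cartier operator kills $\omega_0$, and hence $\omega_0\wedge\beta$. But the Cartier operator fixes logarithmic forms, so the section is zero.
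\end{proof}

\subsection{Two vanishing results}
Let $Y$ be smooth and of finite type over a perfect field $\kappa$ of characteristic $p$. Write $H^i_\crys(Y)=H^i_\crys(Y/W(\kappa))\otimes\Q$, with absolute Frobenius $\phi$. Let $H^i(Y,\Z_p(2))$ be the cohomology of $R\varprojlim_n R\Gamma(Y,\Z/p^n(2))$, and let $H^i(Y,\Q_p(2))=H^i(Y,\Z_p(2))\otimes\Q$. Every compatible system of classes with $\Z/p^n(2)$-coefficients lifts to $H^i(Y,\Z_p(2))$. There is a functorial exact sequence
\begin{equation}\label{syn} H^{i-1}_\crys(Y)\xrightarrow{\phi-p^2}H^{i-1}_\crys(Y)\to H^i(Y,\Q_p(2))\to H^i_\crys(Y)\xrightarrow{\phi-p^2}H^i_\crys(Y). \end{equation}
It does not require properness, and is obtained by inverting $p$ in the cohomology sequence of \cite{BMS} Proposition 8.4 (see also \cite{I} I.5.7.2).

Suppose that $Y\to S$ is a fiber product of smooth projective curves over a smooth affine $\kappa$-scheme. Its relative crystalline cohomology consists of locally free $F$-crystals $\cH^b$, which commute with base change and satisfy the K\"unneth formula. There is a Leray spectral sequence $H^a_\crys(S,\cH^b)\Rightarrow H^{a+b}_\crys(Y)$, whose initial terms are computed by de Rham complexes on a $p$-adically complete lift of $S$ (see \cite{BO} \S7 and \cite{BBM}). For $\cX\to B$, each involution acts by $-1$ on the $\cH^1$ of its curve. Hence, after inverting $p$, the projector $\epsilon/8$ kills $\cH^b$ for $b\ne3$ and cuts out of $\cH^3$ the $F$-crystal
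\[ \cN=\cH^1(E_0)\otimes\cH^1(E_1)\otimes\cH^1(C). \]
The first result holds because $\cN$ has no integral slope.

\begin{Lem}\label{H5} For every perfect field $\kappa$ of characteristic $p$, we have $\epsilon H^5(\cX\times_{\F_p}\kappa,\Q_p(2))=0$.
\end{Lem}
\begin{proof} Let $R$ be the $p$-adically complete lift of $B_\kappa$ with coordinate $u$, and let $\sigma$ be the lift of Frobenius with $\sigma(u)=u^p$. Then $R=\bigoplus_{i=0}^{p-1}u^i\sigma(R)$. Regard $\cN$ as a projective $R$-module with a $\sigma$-linear map $\phi$ and with the derivation $\nabla$ along $u\frac{d}{du}$, so that $\nabla\phi=p\phi\nabla$. Since $B$ is an affine curve, the Leray spectral sequence gives
\[ \epsilon H^5_\crys(\cX_\kappa)=0,\qquad \epsilon H^4_\crys(\cX_\kappa)=(\cN/\nabla\cN)[\tfrac1p]\cdot\tfrac{du}{u}. \]
Frobenius acts on the second group through $p\phi$. By (\ref{syn}), it is enough to prove that
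\begin{equation}\label{goal} M[\tfrac1p]=(\phi-p)M[\tfrac1p]+\nabla M[\tfrac1p] \end{equation}
for $M=\cN$. This property is stable under extensions of $F$-crystals. Both $\cH^1(E_1)$ and $\cH^1(C)$ are ordinary: each has a unit-root sub-$F$-crystal, and on the quotient $\phi/p$ is unit-root. On $H^1_\crys(E_0/\Z_p)$ we have $\phi^2=-p$. So we may assume that
\[ R\cdot\phi^2(M)=p^{2j+1}M\quad\text{for some }j\in\{0,1,2\}. \]

If $j\ge1$, then $(\phi/p)^2M\subset pM$, and $1-\phi/p$ is bijective on $M[\frac1p]$ by the geometric series.

If $j=0$, we use Dwork's operator $\psi$. Every $x\in M[\frac1p]$ is uniquely a sum $\sum_{i=0}^{p-1}u^i\phi(x_i)$ with $x_i\in M[\frac1p]$, and we put $\psi(x)=x_0$. We have $\nabla(u^i\phi(y))=u^i\phi((i+p\nabla)y)$, and $i+p\nabla$ is bijective on $M$ for $0<i<p$. Hence $\phi\psi(x)\equiv x$ modulo $\nabla M[\frac1p]$. Moreover, $pM=\bigoplus_{0\le i<p^2}u^i\phi^2(M)$ gives $\psi^2(pM)\subset M$. Thus $(p\psi)^2M\subset pM$, and $1-p\psi$ is bijective on $M[\frac1p]$. Given $x$, let $y=(1-p\psi)^{-1}x$. Then $(\phi-p)\psi(y)\equiv y-p\psi(y)=x$, which proves (\ref{goal}).
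\end{proof}

\noindent The second result is a $p$-adic analogue of Griffiths' observation that the Abel--Jacobi map kills algebraically trivial cycles when there is no sub-Hodge structure of level one \cite{Gri}.

\begin{Lem}\label{algtriv} Let $k/k_0$ be finitely generated, and suppose that $y\in CH^2(X_{\ov k})$ becomes algebraically trivial over the algebraic closure of $k$. Then $\epsilon y\otimes\theta=0$ in $H^4(X_{\ov k},\Q_p/\Z_p(2))$ for all $\theta$.
\end{Lem}
\begin{proof} Over some finite extension $k_2/k$ we have $y=a_1^*\Gamma-a_0^*\Gamma$, where $C'$ is a smooth projective curve over $k_2$, $a_0,a_1\in C'(k_2)$ and $\Gamma\in CH^2(C'\times X_{k_2})$. Enlarging $k_2$, we may assume that the isogeny of Lemma \ref{pencil}(c) is defined over $k_2$, and that $y$ is defined over the separable closure $k_1$ of $k$ in $k_2$. Spread these data out over a smooth connected affine $\F_p$-scheme $S$ with function field $k_2$ and with a map to $B$. Let $Y\to S$ be the resulting model of $C'\times X_{k_2}$. Let $\alpha:Y\to Y$ contract $C'$ to $a_0$, and put $\epsilon'=\epsilon(1-\alpha^*)$.

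We claim that $\epsilon'H^4(Y,\Q_p(2))=0$. The projector $\epsilon'/8$ kills $\cH^b[\frac1p]$ for $b\le3$, and in degree $4$ its image is $\cH^1(C')\otimes\cN[\frac1p]$. By (\ref{syn}) and the Leray spectral sequence, $\epsilon'H^4(Y,\Q_p(2))$ is the space of horizontal sections $x$ of this isocrystal with $\phi x=p^2x$. Such a section is determined by its value at any closed point $s\in S$. So it suffices to find one $s$, with residue field $\F_q$, at which $q^2$ is not an eigenvalue of the linear Frobenius.

Let $K_1=\End(E_1)\otimes\Q$. By Deuring's theory (see \cite{W} \S4), each of the infinitely many imaginary quadratic fields in which $p$ splits is the endomorphism algebra of an ordinary elliptic curve over $\ov\F_p$. The $j$-invariant in Lemma \ref{pencil}(c) takes almost all values in $\ov\F_p$ on $S$. We can therefore choose $s$ so that the Jacobian of $C_s$ is isogenous to a power of an ordinary elliptic curve with endomorphism algebra $K_2\ne K_1$.

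The eigenvalues at $s$ are the products $\beta\alpha_0\alpha_1\alpha_2$ of Frobenius eigenvalues of $C'_s$, $E_0$, $E_1$ and $C_s$ over $\F_q$. For $i=1,2$, the number $\alpha_i\in K_i$ is a unit at one of the two places above $p$. Since $K_1$ and $K_2$ are linearly disjoint, there is a $p$-adic valuation $v$ of $\ov\Q$ with $v(\alpha_1)=v(\alpha_2)=0$. As $v(\beta)\le v(q)$ and $v(\alpha_0)=\frac12v(q)$, we get $v(\beta\alpha_0\alpha_1\alpha_2)\le\frac32v(q)<v(q^2)$. This proves the claim.

It follows that a single power $p^c$ kills $\cl_n(\epsilon'\Gamma)$ for all $n$. Pulling back along $a_1$, we see that $p^c\cl_n(\epsilon y)=0$ on $X_{k_2}$. Choose $e$ with $k_2^{p^e}\subset k_1$. The $e$-th power of the absolute Frobenius of $X_{k_1}$ factors through $X_{k_2}\to X_{k_1}$, and it acts on the cohomology of $W_n\Omega^2_{\log}$ as $p^{2e}$. Hence $p^{c+2e}\cl_n(\epsilon y)=0$ on $X_{k_1}$ for all $n$. The lemma follows because $\Q_p/\Z_p$ is divisible.
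\end{proof}

\begin{Cor}\label{rigid} Let $k/k_0$ be finitely generated, and let $D_p\subset H^4(X_{\ov k},\Q_p/\Z_p(2))$ be the subgroup of algebraic classes. Then $G'=Gal(\ov k/k\ov{k_0})$ acts trivially on $\epsilon D_p$.
\end{Cor}
\begin{proof} An element $g\in G'$ extends uniquely to the algebraic closure $\Omega$ of $k$, and it fixes the algebraic closure $\Omega_0$ of $k_0$. Over $\Omega$, any $y\in CH^2(X_{\ov k})$ is algebraically equivalent to a cycle defined over $\Omega_0$. So Lemma \ref{algtriv} applies to $gy-y$.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{proper}}
The assertion concerns all extensions of $k$, so we may replace $k$ by a subfield over which $X$ is defined. By (iii) of \S2.1, we may also pass to a finite extension or to an alteration. By (i), (ii) and Proposition \ref{crit}, it then suffices to show that $(A_\ell)$ is uniformly split.

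(a) We may assume that $X$ is projective and that $\ov k\subset\CC$. Apply Lemma \ref{hodge} to the $\Q$-span of the cycle classes.

(b) We may assume that $k$ is the function field of a smooth variety $S$ over $\ov\F_p$ over which $X$ has a smooth proper model. Since $G_k$ surjects onto $\pi_1(S)$, Lemma \ref{geom} applies.

(c) We may assume that $k$ is the function field of the base $S$ of the specialization. After a finite extension of constants, $S$ is a variety over $\F_q$ and $s\in S(\F_q)$. The eigenvalues of the Frobenius $F$ at $s$ do not depend on $\ell$, so after a further extension the only root of unity that can occur among them is $1$. The hypothesis now says that $\ker(F-1)^2=\ker(F-1)$ on $V_\ell$. Since $F$ has finite order on $A_\ell$, it acts trivially there. As an $F$-module, $\Hom(V_\ell,A_\ell)$ is thus a sum of copies of $V_\ell^\vee$, and Lemma \ref{arith} applies.

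(d) Choose cycles $z_1,\dots,z_r$ on $\ov X$ which form a $\Q$-basis in codimension $m$ modulo numerical equivalence. Let $z_1^\vee,\dots,z_r^\vee$ be $\Q$-cycles of dimension $m$ with $z_i\cdot z_j^\vee=\delta_{ij}$. We may assume that all of these are defined over $k$. By hypothesis the $z_i$ span $A_\ell$, so we can take $e_\ell(x)=\sum_i(x\cdot z_i^\vee)z_i$. \qed

\subsection{Proof of Theorem \ref{open}}
It is enough to bound the exponent. By \cite{dJ} Theorem 4.1 and (iii) of \S2.1, we may assume that $X=Y\setminus Z$, with $Y$ smooth and projective and $Z$ a strict normal crossings divisor whose strata are smooth over $k$. In characteristic $p$ we may also assume that $Y$ has a smooth projective model over a base $S$ as in Lemma \ref{arith}. Let $Z^{(j)}$ be the disjoint union of the $j$-fold intersections of components of $Z$, with $Z^{(0)}=Y$. By purity, the Leray spectral sequence of $\ov X\subset\ov Y$ is
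\[ E_2^{a,j}=H^a(\ov{Z^{(j)}},\Lambda(m-j))\Rightarrow H^{a+j}(\ov X,\Lambda(m)). \]
Call $a+2j-2m$ the weight of $E_2^{a,j}$ and of its subquotients. We claim that:
\begin{enumerate}[label=(\arabic*)]
\item the $G_k$-invariants of a subquotient of non-zero weight have finite exponent;
\item a $G_k$-map between subquotients of different weights has image of finite exponent.
\end{enumerate}
To see this, spread out the strata over a scheme of finite type over $\Z$, and take a Frobenius element $F\in G_k$ at a closed point. By (\ref{index}), away from the residue characteristic $E_2^{a,j}$ is killed by $P_{a,j}(F)$, where $P_{a,j}\in\Z[x]$ is a non-zero integer multiple of the characteristic polynomial of $F$. The group in (1) is then killed by $P_{a,j}(1)\ne0$, and the group in (2) by a non-zero resultant. In characteristic $0$, a second closed point takes care of the omitted prime.

Write $H_X,D_X$ and $H_Y,D_Y$ for the groups of \S2.1, and let $I=E_\infty^{2m,0}$ be the image of $H_Y$ in $H_X$. Cycles on $\ov X$ extend to $\ov Y$, so $D_X$ is the image of $D_Y$ and lies in $I$. The group $H_X/I$ is filtered by the terms $E_\infty^{2m-j,j}$, of weights $j\ge1$. By (1), the inclusion
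\[ (I/D_X)^{G_k}\subset(H_X/D_X)^{G_k} \]
has cokernel of finite exponent.

Next, $d_r$ lowers the weight by $r-2$, so by (2) its image has finite exponent for $r\ge3$. The differential $d_2:E_2^{2m-2,1}\to H_Y$ is the Gysin map, up to sign. Let $W_\ell\subset H^{2m}(\ov Y,\Q_\ell(m))$ be the sum of $A_\ell$ and the Gysin image of $H^{2m-2}(\ov{Z^{(1)}},\Q_\ell(m-1))$. Using (\ref{index}) for $Z^{(1)}$, we obtain a surjection $H_Y/D_W\to I/D_X$ whose kernel has finite exponent. The induced map on invariants therefore has cokernel of finite exponent.

Finally, $(W_\ell)$ is uniformly split. This follows from Lemma \ref{hodge} in characteristic $0$, and from $SS(p)$ and Lemma \ref{arith} in characteristic $p$. By Proposition \ref{crit} and the last two paragraphs, the map $H^{2m}(Y,\Lambda(m))\to(H_X/D_X)^{G_k}$ has cokernel of finite exponent. It factors through $H^{2m}(X,\Lambda(m))$, so we conclude by (\ref{Qprime}). \qed

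\begin{Rem} Finite generation cannot be dropped from Theorem \ref{open}, even for $m=1$. Over $k=\CC(t)$, let $U$ be the surface $xy=(v-1)(v-t)$, $v\ne0$. The divisor of $x$ has two components, and its complement is a torus. So $Pic(\ov U)\cong\Z$, generated by either component. The symbol $(x,v)_n$ has residues $1$ and $t^{\pm1}$ along the components, and so defines a class $\beta_n\in Br(\ov U)^{G_k}$. If $a\beta_n$ comes from $\alpha\in Br(U)$, then $a(x,v)_n-\alpha$ lies in $H^2(k,\ov k(U)^\times)$. Its residues must then have trivial image in $H^2(k,Pic(\ov U))=H^1(k,\Q/\Z)$, which means that $t^a$ is an $n$-th power. Hence $\beta_n$ has order $n$ in $Q^1(U)$.
\end{Rem}

\subsection{Proof of Theorem \ref{converse}}
The implication (a)$\Rightarrow$(b) follows from the K\"unneth formula and Theorem \ref{proper}(c), and (b)$\Rightarrow$(c) is trivial. The proof of (c)$\Rightarrow$(a) is in the spirit of the known deduction of semisimplicity for $Y$ from semisimplicity at the eigenvalue $1$ for $Y\times Y$ (see \cite{Mi} \S8).

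Fix $\ell$, and take $X=Y\times Y$ and $m=d$. By (c) and (\ref{Qprime}), the map $H^{G_k}\to(H/D)^{G_k}$ has finite cokernel. The functor $\Hom(\Q_\ell/\Z_\ell,-)\otimes\Q$ is exact on $\ell$-primary groups of cofinite type and commutes with invariants. Hence
\begin{equation}\label{surj} V_\ell^{G_k}\to(V_\ell/A_\ell)^{G_k}\quad\text{is surjective.} \end{equation}
Identify $V_\ell$ with $\bigoplus_i\End H^i(\ov Y,\Q_\ell)$. The geometric Frobenius $F\in G_k$ acts by conjugation by the element $\Phi\in V_\ell$ induced by the Frobenius endomorphism of $Y$. The powers of $\Phi$ are classes of graphs. The nilpotent part $\nu$ of $\Phi$ is a polynomial in $\Phi$, so it lies in $A_\ell$ and is fixed by $F$.

The trace form on $V_\ell$ is non-degenerate and $F$-invariant, so $(F-1)V_\ell$ is the orthogonal complement of $\ker(F-1)$. If $x\in\ker(F-1)$, then $x$ commutes with $\nu$, so $\nu x$ is nilpotent and has trace zero. Therefore $\nu=(F-1)y$ for some $y\in V_\ell$. The image of $y$ in $V_\ell/A_\ell$ is invariant, so by (\ref{surj}) we may take $y\in A_\ell$. Choose $r>0$ with $F^r=1$ on $A_\ell$. Then
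\[ r\nu=(1+F+\dots+F^{r-1})\nu=(F^r-1)y=0, \]
and $\Phi$ is semisimple. The last assertion of the theorem follows from this and Theorem \ref{proper}(c). \qed

\subsection{Proof of Theorem \ref{counter}}
Let $X$, $\cX$, $\epsilon$ and $z$ be as in \S3, and let $D_p\subset H_p=H^4(X_{\ov k},\Q_p/\Z_p(2))$. Choose $t\in k$ transcendental over $k_0$, and put $\kappa_0=\F_p(t)$. Given a continuous character $\chi:G_{\kappa_0}\to\Z_p$ and $\theta\in\Q_p/\Z_p$, let $c(\chi,\theta)\in H^1(k,D_p)$ be the class of the cocycle
\[ g\longmapsto\epsilon z\otimes\chi(g)\theta. \]

{\em Step 1: $c(\chi,\theta)$ vanishes in $H^1(k,H_p)$.} Let $\kappa_r=\F_p(t^{1/p^r})$ and $\kappa=\bigcup_r\kappa_r$, and let $\chi_n\in H^1(\kappa_0,\Z/p^n)$ be the reduction of $\chi$. Apply Lemma \ref{H5} to the compatible system $\chi_n\cup\cl_n(z)$. We obtain an integer $e$ such that, for all $n$, the class
\[ \eta_n=p^e\chi_n\cup\cl_n(\epsilon z)\in H^5(\cX\times_{\F_p}\kappa_0,\Z/p^n(2)) \]
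vanishes over $\kappa$. For fixed $n$, it then vanishes over some $\kappa_r$. Compose the inclusion $\kappa_0\subset\kappa_r$ with the isomorphism $\kappa_r\to\kappa_0$, $x\mapsto x^{p^r}$. This shows that $\eta_n$ is killed by pull-back along $\mathrm{id}_\cX\times\mathrm{Fr}_{\kappa_0}^r$. But this pull-back fixes $\cl_n(\epsilon z)$, which comes from $\cX$. It also fixes $\chi_n$, since absolute Frobenius acts trivially on cohomology with constant coefficients. Hence $\eta_n=0$.

Now pull back to $X_k$. In the Hochschild--Serre spectral sequence, $\eta_n$ corresponds up to sign to the class of $g\mapsto p^e\chi_n(g)\cl_n(\epsilon z)$ in $H^1(k,H^4(X_{\ov k},\Z/p^n(2)))$. So $c(\chi,p^{e-n})$ vanishes in $H^1(k,H_p)$. Since the elements $p^{e-n}$ generate $\Q_p/\Z_p$, this proves Step 1.

{\em Step 2: the $c(\chi,\theta)$ generate a divisible group of infinite corank.} Let $a_1<a_2<\cdots$ be the positive integers prime to $p$, and let $\chi^{(i)}$ be the Artin--Schreier--Witt character of the Witt vector $(t^{a_i},0,0,\dots)$. By comparing pole orders, one sees that their reductions modulo $p$ are linearly independent over the field $\ov{k_0}(t)$. So $(\chi^{(1)},\dots,\chi^{(r)})$ maps the absolute Galois group of $\ov{k_0}(t)$ onto $\Z_p^r$. The field $k\ov{k_0}$ is finitely generated over $\ov{k_0}(t)$. Hence the image of $G'=Gal(\ov k/k\ov{k_0})$ in $\Z_p^r$ is open.

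Apply $\epsilon$ and restrict to $G'$. By Corollary \ref{rigid}, this gives a map
\[ H^1(k,D_p)\to H^1(G',\epsilon D_p)=\Hom_{\rm cont}(G',\epsilon D_p). \]
It sends $\sum_{i\le r} c(\chi^{(i)},\theta_i)$ to the homomorphism $g\mapsto8\,\epsilon z\otimes\sum_i\chi^{(i)}(g)\theta_i$. By Lemma \ref{nonzero} and the openness just proved, this homomorphism vanishes for only finitely many $(\theta_1,\dots,\theta_r)$. Thus the classes $c(\chi^{(i)},\theta)$ with $i\le r$ generate a group isomorphic to $(\Q_p/\Z_p)^r$, for every $r$.

Steps 1 and 2, together with (\ref{Qp}), prove the assertion about $Q^2(X_k)$. Finally, the projective bundle formulas for Chow groups and for logarithmic Hodge--Witt cohomology (\cite{Gr} Chapter I) show that $Q^2(X_k)[p^\infty]$ is a direct summand of $Q^m(X_k\times\mathbb P^{m-2})$. \qed

\begin{thebibliography}{CTS2}
\bibitem[BBM]{BBM} P. Berthelot, L. Breen, W. Messing, {\em Th\'eorie de Dieudonn\'e cristalline II}, Lecture Notes in Math. 930, Springer, 1982.
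\bibitem[BO]{BO} P. Berthelot, A. Ogus, {\em Notes on crystalline cohomology}, Princeton Univ. Press, 1978.
\bibitem[BMS]{BMS} B. Bhatt, M. Morrow, P. Scholze, Topological Hochschild homology and integral $p$-adic Hodge theory, {\em Publ. Math. IH\'ES} 129 (2019).
\bibitem[CHT]{CHT} A. Cadoret, C.-Y. Hui, A. Tamagawa, Geometric monodromy -- semisimplicity and maximality, {\em Ann. of Math.} 186 (2017).
\bibitem[CTS]{CTS} J.-L. Colliot-Th\'el\`ene, A. N. Skorobogatov, Descente galoisienne sur le groupe de Brauer, {\em J. reine angew. Math.} 682 (2013).
\bibitem[CTS2]{CTS2} J.-L. Colliot-Th\'el\`ene, A. N. Skorobogatov, {\em The Brauer--Grothendieck group}, Springer, 2021.
\bibitem[dJ]{dJ} A. J. de Jong, Smoothness, semi-stability and alterations, {\em Publ. Math. IH\'ES} 83 (1996).
\bibitem[D1]{D1} P. Deligne, Th\'eor\`eme de Lefschetz et crit\`eres de d\'eg\'en\'erescence de suites spectrales, {\em Publ. Math. IH\'ES} 35 (1968).
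\bibitem[D2]{D2} P. Deligne, La conjecture de Weil II, {\em Publ. Math. IH\'ES} 52 (1980).
\bibitem[D3]{D3} P. Deligne, La conjecture de Weil pour les surfaces K3, {\em Invent. Math.} 15 (1972); Rel\`evement des surfaces K3 en caract\'eristique nulle, in Lecture Notes in Math. 868, Springer, 1981.
\bibitem[Di]{Di} H. A. Diaz, Galois descent for higher Brauer groups, arXiv:1802.08902.
\bibitem[G]{G} O. Gabber, Sur la torsion dans la cohomologie $l$-adique d'une vari\'et\'e, {\em C. R. Acad. Sci. Paris} 297 (1983).
\bibitem[GL1]{GL1} T. Geisser, M. Levine, The $K$-theory of fields in characteristic $p$, {\em Invent. Math.} 139 (2000).
\bibitem[GL2]{GL2} T. Geisser, M. Levine, The Bloch--Kato conjecture and a theorem of Suslin--Voevodsky, {\em J. reine angew. Math.} 530 (2001).
\bibitem[Gri]{Gri} P. Griffiths, On the periods of certain rational integrals I, II, {\em Ann. of Math.} 90 (1969).
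\bibitem[Gr]{Gr} M. Gros, Classes de Chern et classes de cycles en cohomologie de Hodge--Witt logarithmique, {\em M\'em. Soc. Math. France} 21 (1985).
\bibitem[I]{I} L. Illusie, Complexe de de Rham--Witt et cohomologie cristalline, {\em Ann. Sci. \'Ecole Norm. Sup.} 12 (1979).
\bibitem[K]{K} B. Kahn, Classes de cycles motiviques \'etales, {\em Algebra Number Theory} 6 (2012).
\bibitem[Mi]{Mi} J. S. Milne, Values of zeta functions of varieties over finite fields, {\em Amer. J. Math.} 108 (1986).
\bibitem[Qi]{Qi} Y. Qin, On the Brauer groups of fibrations, arXiv:2012.01324.
\bibitem[Su]{Su} Y. Sun, The Tate conjecture in positive characteristic, arXiv:2611.28178.
\bibitem[W]{W} W. C. Waterhouse, Abelian varieties over finite fields, {\em Ann. Sci. \'Ecole Norm. Sup.} 2 (1969).
\bibitem[Y]{Y} X. Yuan, Comparison of arithmetic Brauer groups with geometric Brauer groups, arXiv:2011.12897.
\end{thebibliography}

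\end{document}
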